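# Minimum Ratio Spanning Trees in $O(m\log\log n)$ Time

Claude

*Autonomous unpublished manuscript*

### Abstract

A spanning tree minimizing the ratio of total cost to total time is found deterministically in $O(m\log\log n)$ time, for any graph with $n$ vertices, $m$ edges and real data. The time is linear when $m\ge n^{1+\delta}$ for a fixed $\delta>0$. The previous bound for general graphs, obtained by parametric search, was $O(m\log n)$. For fixed $d$, the Lagrangian dual of the spanning tree problem with $d$ budget constraints is solved in $O(m(\log\log n)^d)$ time. Both algorithms slide edges along lighter edges onto rapidly shrinking sets of vertices, so that $O(\log\log n)$ feasibility tests eliminate half of the edges.

**Keywords**: minimum ratio spanning tree, parametric search, prune and search, Lagrangian relaxation, fractional optimization

## 1 Introduction

This paper is about finding a spanning tree whose total cost divided by total time is as small as possible. Unlike in an ordinary minimum spanning tree (MST), the edges cannot be ranked in advance. For example, take a triangle whose edges have (cost, time) equal to $(1,1)$, $(25,10)$ and $(3,1)$. The best tree has ratio 2 and uses the first and third edges, although the second edge has a smaller ratio than the third.

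The problem models designing a network with the best return on investment [9], and it is one of the problems for which Megiddo developed parametric search [17, 18]. The same search arises for spanning trees with budget constraints. There the Lagrangian dual gives a lower bound, and solving it is the first step of the approximation algorithm of Ravi and Goemans [21].

Formally, $G=(V,E)$ is a connected graph with $n$ vertices and $m$ edges, with parallel edges allowed and loops removed. Edge $e$ has a real *cost* $c_e$ and a real *time* $t_e$, and every spanning tree has positive total time. A *minimum ratio spanning tree* minimizes
$$\sum_{e\in T}c_e\Big/\sum_{e\in T}t_e$$
over all spanning trees $T$. Arithmetic operations and comparisons on reals take unit time.

For general graphs the best bound we know of is $O(m\log n)$, which goes back to Cole's 1987 refinement of parametric search [7]. The logarithmic factor had been removed only for special classes, such as planar graphs [11] and dense graphs [12]. Here it is replaced, for all graphs, by
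$$\rho(m,n)=\lg\left(2+\frac{\lg n}{\lg(2+m/n)}\right).$$
This is always $O(\log\log n)$, and it is $O(1)$ when $m\ge n^{1+\delta}$. With $d$ parameters the factor is $\rho(m,n)^d$. We do not reach linear time for sparse graphs.

## 2 Preliminaries

Chandrasekaran [4] gave a polynomial algorithm for the problem, and Megiddo [17] reduced the time to $O(m\log^2 n\log\log n)$. Simulating a parallel sort at the unknown optimum [18], with Cole's improvement [7], takes $O(m\log n)$ time plus $O(\log n)$ MST computations. An MST can be found in linear expected time [14], but faster MST algorithms do not reduce the number of these computations. For a fixed number of parameters, the general methods add a polylogarithmic factor whose exponent grows with that number [1, 6]. Linear expected time is known for planar and dense graphs [10].

Prune and search could do better if a few tests eliminated a constant fraction of the edges. The difficulty is that an edge is eliminated by showing it is heaviest on a cycle. All cycles may be long, while a test settles only a constant fraction of the comparisons put to it. Sliding (Sec. 2.3) lets us assemble long cycles from few comparisons per edge.

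Throughout, iterated logarithms inside $O(\cdot)$ are taken to be at least 1. Medians and weighted medians are found in linear time.

### 2.1 Feasibility Tests

To allow for contracted edges, the ratio may include constants $c_0$ in the numerator and $t_0$ in the denominator, both initially 0. Give edge $e$ the *weight* $w_e(\lambda)=c_e-\lambda t_e$, and let
$$F(\lambda)=c_0-\lambda t_0+\min_T\sum_{e\in T}w_e(\lambda).$$
$F$ is strictly decreasing. Its root $\lambda^*$ is the optimal ratio, and every MST at $\lambda^*$ is an optimal tree.

Write $f\prec e$, and call $f$ *lighter* than $e$, if $w_f(\lambda^*)<w_e(\lambda^*)$, or if these are equal and $f$ has the smaller index. Let $T^*$ be the unique MST for this order. We may delete an edge outside $T^*$. We may also contract an edge of $T^*$, adding its cost and time to $c_0$ and $t_0$. Either operation preserves $F(\lambda^*)=0$, and so preserves $\lambda^*$ and the rest of $T^*$.

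A *test* at $\mu$ computes an MST at $\mu$ and the sign of $F(\mu)$. If $F(\mu)=0$ the problem is solved, so we assume this does not occur. The test then tells whether $\lambda^*<\mu$ or $\lambda^*>\mu$. Using the algorithm of Fredman and Tarjan [13], a test takes $O(m\log^* n)$ time, and $O(m)$ time if $m/n\ge\lg\lg n$.

A number is *settled* once we know on which side of it $\lambda^*$ lies. The order of two edges is known immediately if their weights have the same slope. Otherwise it is known once the value of $\lambda$ where their weights cross is settled.

**Observation 1:** Given $N$ numbers with positive masses, one test and $O(N)$ additional time settle numbers holding at least half of the mass.

It suffices to test at their weighted median.

### 2.2 Separating a Set of Edges

One settled number can order many pairs of edges. The following argument is in the style of the linear programming algorithms of Megiddo [19] and Dyer [8].

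**Observation 2:** Let $S$ be a set of $12k$ edges. In $O(k)$ time one can find a number $\mu$ with the following property. Once $\mu$ is settled, $O(k)$ further time gives disjoint sets $L,H\subset S$, of $k$ edges each, such that every edge of $L$ is lighter than every edge of $H$. In some cases $L$ and $H$ are found without needing $\mu$.

To see this, let $P$ be the $4k$ edges of largest slope and $Q$ the $4k$ of smallest slope. If an edge of $P$ and an edge of $Q$ have the same slope, then the other $4k$ edges all have that slope. Their order is known, and we take the $k$ lightest and the $k$ heaviest of them.

Otherwise match $P$ with $Q$ arbitrarily, and let $\mu$ be a median of the $4k$ crossing values. Suppose $\lambda^*>\mu$. Take $2k$ matched pairs $(p,q)$ that cross at or before $\mu$, so that $w_p(\mu)\ge w_q(\mu)$. Split them into an upper and a lower half by the value of $w_p(\mu)$. Let $H$ consist of the $p$'s of the upper half and $L$ of the $q$'s of the lower half. If $p\in H$, and $q'\in L$ is matched to $p'$, then
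$$w_p(\mu)\ge w_{p'}(\mu)\ge w_{q'}(\mu).$$
Since $p$ has strictly larger slope than $q'$, we get $w_p(\lambda^*)>w_{q'}(\lambda^*)$. If $\lambda^*<\mu$, use the pairs crossing at or after $\mu$ and exchange the roles of $P$ and $Q$.

### 2.3 Sliding

For an edge $e$, write $x\sim_e y$ if vertices $x$ and $y$ are connected in the subgraph of edges lighter than $e$. An ordered pair $(x,y)$ is a *position* of $e$ if the endpoints of $e$ can be named $u,v$ so that $u\sim_e x$ and $v\sim_e y$. We call $x$ the *tail* and $y$ the *head*, and they may coincide. Positions are only bookkeeping, and tests always use the actual endpoints.

**Observation 3:** Suppose $f\prec e$, that $(x,z)$ is a position of $f$, and that $(x,y)$ is a position of $e$. Then $(y,z)$ is a position of $e$. If $y=z$, then $e\notin T^*$.

Indeed, $x$ and $z$ are connected by $f$ together with edges lighter than $f$, so $x\sim_e z$. Hence $u\sim_e z$ and $v\sim_e y$. If $y=z$ then $u\sim_e v$, so $e$ is the heaviest edge of a cycle.

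Replacing $(x,y)$ by $(y,z)$ is called *sliding* $e$ along $f$. We want many edges to slide to the same few heads, which are chosen by a greedy partial cover.

**Observation 4:** Given $p\ge1$ subsets of a set $B$, each of size $k$, in $O(pk+|B|)$ time one can find $Z\subseteq B$ with $|Z|\le 2|B|/k$ that meets at least half of them.

Let $\theta=pk/(2|B|)$. Scan $B$ once, adding an element to $Z$ if it lies in at least $\theta$ subsets not yet met. At most $p/\theta=2|B|/k$ elements are added. Afterwards every element lies in fewer than $\theta$ unmet subsets, so there are fewer than $|B|\theta/k=p/2$ unmet subsets.

## 3 Minimum Ratio Spanning Trees

Let
$$K(n)=\Big(140\big(2+\log_{6/5}(1+\lg n)\big)\Big)^8,$$
which is $\Theta((\log\log n)^8)$.

**Theorem 1.** *For a connected graph with $n\ge2$ vertices, $m$ edges, and real costs and times, there are deterministic algorithms that*

*a) find at least $m/2$ edges outside $T^*$, using $O(\rho(m,n))$ tests and $O(m\,\rho(m,n))$ additional time, provided $m\ge K(n)\,n$;*

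*b) find a minimum ratio spanning tree in $O(m\,\rho(m,n))$ time, for all $m$ and $n$.*

The algorithm for a) is given in Sec. 3.1 and analyzed in Sec. 3.2. Part b) is derived from it in Sec. 3.3.

### 3.1 Gathering the Edges

Let $D=m/n$, and for $j\ge0$ set
$$D_j=D^{(6/5)^{j-1}},\qquad k_j=\big\lceil\sqrt{D_j}\,\big\rceil,\qquad J=\Big\lfloor\log_{6/5}\frac{\lg m}{\lg D}\Big\rfloor,\qquad R=70(J+2).$$
Since $\lg m/\lg D=1+\lg n/\lg D$ and $D\ge K(n)\ge2$, we have $R=O(\rho(m,n))$ and $2R\le K(n)^{1/8}\le D^{5/36}$. Together with the definition of $J$, this gives
$$2R\le D_0^{1/6}\qquad\text{and}\qquad D_{J+2}>m. \tag{1}$$

Every edge starts out *active*. It may later be *discarded*, meaning it is known to be outside $T^*$, or *abandoned*, meaning it stays in the graph but takes no further part. An active edge has a position and a *level*. We maintain vertex sets $B_0,B_1,\ldots$ so that an edge on level $j$ has its tail in $B_j$ and its head in $B_{j+1}$.

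An active edge on level $j$ has *mass* $2^{-j}$. As in Cole's method [7], giving more mass to the edges that lag behind lets one test serve all levels at once.

```
 1  put every edge on level 0, with its endpoints as tail and head
 2  B_0 = B_1 = V;  B_j = empty for j ≥ 2
 3  repeat R times
 4     among active edges with the same level, tail and head,
           form as many disjoint pairs as possible
 5     for each level j and tail x
 6        cut the unpaired edges into bundles of 12 k_j edges,
              and abandon the fewer than 12 k_j left over
 7     run one test, so that pairs and bundles holding at least
           half of the mass are settled
 8     discard the heavier edge of each settled pair
 9     for each level j having settled bundles
10        find Z ⊆ B_{j+1} containing a head of L for at least
              half of these bundles          {Observation 4}
11        B_{j+2} = B_{j+2} ∪ Z
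12        for each of these bundles with an edge f in L whose head z is in Z
13           slide every edge of H from (x,y) to (y,z), and put it on level j+1
```
**Algorithm 1:** Discarding half of the edges

In line 7 a pair is *settled* if the order of its edges is known. A bundle is *settled* if its sets $L$ and $H$ from Observation 2 are known. Each pair or bundle either is settled without a test or depends on a single number, and that number is given the total mass of its edges. Observation 1 then provides the test.

The unpaired edges with a given level and tail have distinct heads. In line 10 each $L$ therefore supplies a set of exactly $k_j$ heads, as Observation 4 requires.

By Observation 3, line 13 produces positions and line 8 discards only edges outside $T^*$. An edge moved in line 13 has its new tail in $B_{j+1}$ and its new head in $B_{j+2}$, as required on level $j+1$.

### 3.2 The Number of Edges Discarded

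First we show that at all times
$$|B_j|\le m/D_j. \tag{2}$$
This holds for $j=0,1$ because $D_0\le D_1=D$. Suppose it holds for $j+1$. Each of the $R$ rounds adds at most $2m/(D_{j+1}k_j)$ vertices to $B_{j+2}$. By (1), $2R\le D_j^{1/6}$, so
$$|B_{j+2}|\le\frac{2Rm}{D_{j+1}D_j^{1/2}}\le\frac{m}{D_j^{6/5+1/3}}\le\frac{m}{D_j^{36/25}}=\frac{m}{D_{j+2}}.$$
This proves (2). By (1) and (2), $B_{J+2}$ is always empty, so no edge rises above level $J$.

Next consider the abandoned edges. In one round, level $j$ has at most $m/D_j$ tails, and each abandons fewer than $12k_j\le24\sqrt{D_j}$ edges. By (1), $\sqrt{D_0}\ge8R^3$. The total over all rounds and levels is therefore at most
$$R(J+1)\,\frac{24m}{\sqrt{D_0}}\le\frac{3(J+1)}{R^2}\,m\le\frac m4.$$

Finally consider the edges that remain active. Their total mass is initially $m$, and abandoning edges only lowers it. After line 6 every active edge is in exactly one pair or bundle, and the settled ones hold at least half of the mass. Then:

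- A settled pair loses half of its mass.
- The settled bundles on one level all have the same mass, and at least half of them reach line 13. Each of these halves the mass of $1/12$ of its edges. Together the settled bundles on the level lose at least $1/48$ of their mass.

Thus each round removes at least $1/96$ of the mass. Since $70/96>\ln2$, the final mass is at most $m\,e^{-R/96}\le m\,2^{-(J+2)}$. Every active edge has mass at least $2^{-J}$, so at most $m/4$ edges remain active. Hence at least $m/2$ edges have been discarded.

Lines 4–6 are done by a radix sort on level, tail and head. The other lines take time linear in the number of active edges plus $\sum_j|B_j|$, which is $O(m)$ by (1) and (2). Each of the $R$ rounds therefore uses one test and $O(m)$ additional time, proving Theorem 1 a).

### 3.3 Graphs of Arbitrary Density

A sparse graph is first made dense by partial Borůvka steps.

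**Observation 5:** If $n\ge2$ and $m\le\kappa n$, where $\kappa\ge2$, then $O(\log\kappa)$ tests and $O(m\log\kappa)$ additional time find at least $n/8$ edges of $T^*$.

At least $n/2$ vertices have degree at most $4\kappa$. For each of them keep a list of candidates for its lightest edge, initially all of its edges. Let $X\le4\kappa n$ be the sum over the lists of their length minus 1. Pair the candidates within each list, obtaining at least $X/2$ pairs. One test settles at least half of these pairs, and dropping the heavier edge of each reduces $X$ to at most $3X/4$. After $O(\log\kappa)$ repetitions $X\le n/4$, so at least $n/4$ vertices know their lightest edge. These edges belong to $T^*$, and each is counted at most twice.

We also need to know how $\rho$ changes as the graph shrinks. For $m'\le m$ and $n'\le n$,
$$\rho(m',n')\le\rho(m,n)+\lg\big(1+\lg(m/m')\big). \tag{3}$$
This holds because $\rho$ increases with its second argument, and
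$$\lg(2+m/n)\le\lg(m/m')+\lg(2+m'/n)\le\big(1+\lg(m/m')\big)\lg(2+m'/n).$$

The algorithm runs in stages until one vertex remains, at which point the contracted edges form $T^*$. A stage that starts with $M$ edges and $N$ vertices lets $K=K(N)$ and has two steps.

1. While the number of vertices exceeds both 1 and $M/(2K)$, apply Observation 5 with $\kappa=2K$, contract the edges found, and remove loops.
2. If more than $M/2$ edges remain, run Algorithm 1 and delete the discarded edges.

Step 1 has work to do only if $M/N<2K$, and in that case $\rho(M,N)=\Theta(\log\log N)$. Since $N\le2M$, it applies Observation 5 only $O(\log K)$ times, and so uses $O(\log^2K)$ tests. Its time is
$$O\big(M\log^*N\,(\log\log\log N)^2\big)=O\big(M\rho(M,N)\big).$$

If Algorithm 1 is run in step 2, the ratio of edges to vertices exceeds $K$. Thus Theorem 1 a) applies and each test takes $O(M)$ time. By (3), step 2 also takes $O(M\rho(M,N))$ time.

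Each stage at least halves the number of edges. Write $M=m2^{-x}$, so that $x$ increases by at least 1 from one stage to the next. By (3), the total time is of order
$$\sum_{\text{stages}}m\,2^{-x}\big(\rho(m,n)+\lg(1+x)\big)=O\big(m\,\rho(m,n)\big).$$
This completes the proof of Theorem 1.

## 4 Several Parameters

Now let the weights be affine functions $w_e(\lambda)=a_e+b_e\cdot\lambda$ of $\lambda\in\mathbb R^d$. Let $w_0$ be another affine function, and set
$$F(\lambda)=w_0(\lambda)+\min_T\sum_{e\in T}w_e(\lambda).$$
For example, suppose $T$ must satisfy the $d$ budget constraints $\sum_{e\in T}b_e\le\beta$. With $w_0(\lambda)=-\beta\cdot\lambda$, the Lagrangian dual is to maximize $F$ over $\lambda\ge0$.

**Theorem 2.** *For fixed $d\ge1$, the maximum of $F$ over a nonempty polytope $\Lambda\subset\mathbb R^d$ given by $O(1)$ inequalities can be found deterministically in $O(m\,\rho(m,n)^d)$ time. The same bound holds for the Lagrangian dual with $d$ budget constraints.*

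We use two results from computational geometry. In both, the dimension and $r$ are fixed.

- *Cuttings* [5]. Given $N$ hyperplanes, in $O(N)$ time one can divide space into $O(1)$ possibly unbounded simplices so that at most $N/r$ of the hyperplanes meet the interior of any one simplex. This extends to hyperplanes with masses summing to 1, by using $2r$ and taking $\lceil N\cdot\text{mass}\rceil$ copies of each.
- *Approximations* [16]. Given a set $S$ of points, in $O(|S|)$ time one can find $S'\subseteq S$ of size $O(1)$ such that the fractions of $S$ and of $S'$ in any halfspace differ by at most $1/r$.

Rank the points of $\Lambda$ by the vector $(F(\lambda),-\lambda_1,\ldots,-\lambda_d)$ in lexicographic order. Let $\lambda^*$ be the unique best point, and define $\prec$ and $T^*$ from it as before. Since $F$ is concave, the ranking has the following *segment property*: if $p'$ is better than $p$, then so is every point strictly between them.

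The proof is by induction on the dimension $q$ of a given flat $A$ containing $\Lambda$. We show that $\lambda^*$ and $F(\lambda^*)$ can be found in $O(m\rho(m,n)^q)$ time for $q\ge1$. For $q=0$ a single MST computation suffices.

### 4.1 Hyperplane Tests

A test is now given an affine function $h$ that is not constant on $A$, and it determines the sign of $h(\lambda^*)$. This is done by recursion in the standard way [6, 20].

If $\Lambda$ misses the hyperplane $h=0$, the answer is immediate. Otherwise solve the three problems in which $\Lambda$ is restricted to $h=0$, $h=\varepsilon$ and $h=-\varepsilon$, where $\varepsilon$ is a positive infinitesimal. Let $p$ be the best point with $h=0$.

Suppose $h(\lambda^*)>0$. The segment from $p$ to $\lambda^*$ contains a point with $h=\varepsilon$ that is better than $p$. No point with $h=-\varepsilon$ is better than $p$, since the segment from such a point to $\lambda^*$ would cross $h=0$ at a point better than $p$. The case $h(\lambda^*)<0$ is symmetric. If $h(\lambda^*)=0$, neither side has a better point, and $p=\lambda^*$. That solves the problem, so as before we assume it does not occur.

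The recursion introduces at most $d$ infinitesimals, and all arguments here hold over the resulting ordered fields. Each tested hyperplane is determined by $O(1)$ edge weights and the equations of $A$. The weight of a tree is evaluated by first summing its real coefficients $a_e$ and $b_e$. Every number is therefore a rational function of bounded degree in the infinitesimals, and each operation takes $O(1)$ time.

Call the comparison of $e$ and $f$ *settled* if $w_e-w_f$ is constant on $A$, or if it is known to be strictly positive, or strictly negative, at $\lambda^*$.

**Observation 6:** For fixed $r$, given $N$ comparisons with masses, $O(1)$ tests and $O(N)$ additional time settle all but a $1/r$ fraction of the mass.

Compute a cutting of $A$ for the hyperplanes $w_e=w_f$, and test every hyperplane that bounds a simplex. This places $\lambda^*$ in the interior of one simplex, and settles every comparison whose hyperplane misses that interior.

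### 4.2 Pruning

Observation 6 with $r=2$ replaces the test in Observation 5. It remains to implement line 7 of Algorithm 1. Let $W$ be the total active mass.

For each bundle $S$ of $12k$ edges, regard edge $e$ as the point $(a_e,b_e,\text{index of }e)$ in $\mathbb R^{d+2}$. Every initial segment of $S$ under $\prec$ is cut off by a halfspace, obtained by adding a sufficiently small positive multiple of the index to $w_e(\lambda^*)$. Compute an approximation $S'$ of $S$ with $r=8$. Then apply Observation 6 twice.

1. Submit the comparison within each pair, and all comparisons within each $S'$. Each has the mass of its pair or bundle. There are at most $\gamma$ comparisons per pair or bundle, for a constant $\gamma$. With $r=4\gamma$, the pairs and bundles having an unsettled comparison hold mass at most $W/4$.
2. In every other bundle, let the *pivot* be the first edge of $S'$ that is at least as heavy as half of $S'$. Submit the comparison of each edge of $S$ with the pivot, using the mass of that edge. With $r=24$, the bundles having more than $2k$ unsettled comparisons hold mass at most $W/4$.

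By the approximation property, at least $\frac38\cdot12k-1\ge3k$ edges of $S$ are lighter than the pivot, and at least $3k$ are heavier. A bundle with at most $2k$ unsettled comparisons therefore yields sets $L$ and $H$ of size $k$. So pairs and bundles of mass at least $W/2$ are settled using $O(1)$ tests, and the analysis of Sec. 3.2 is unchanged.

We must check that pruning preserves $\lambda^*$, where contracting $e$ now adds $w_e$ to $w_0$. Each deletion is justified by a cycle, and each contraction by a cut, using only settled comparisons. These comparisons have the same outcomes throughout a neighborhood of $\lambda^*$ in $A$, so $F$ is unchanged on that neighborhood. If the pruned problem had a point better than $\lambda^*$, the segment property would give such a point inside the neighborhood, a contradiction. When one vertex remains, $F=w_0$, and $\lambda^*$ is found in $O(1)$ time.

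For $q=1$ a test consists of at most three MST computations, and the time bound of Sec. 3.3 applies directly. For $q\ge2$, a stage with $M$ edges and $N$ vertices uses $O(\rho(M,N))$ tests. By induction and (3), each takes $O(M\rho(M,N)^{q-1})$ time. Summing over the stages as in Sec. 3.3 gives $O(m\rho(m,n)^q)$.

For the Lagrangian dual take $\Lambda=[0,U]^d$, where $U$ is one more symbol, larger than every real. If the dual is bounded, its maximum is attained at a real point and equals the value found. Otherwise the value found exceeds every real. This proves Theorem 2.

## 5 Final Remarks

Parametric search by sorting determines the order of all of the edges, which takes $\Theta(\log n)$ tests on the whole graph. The algorithms here determine only enough of the order to eliminate half of the edges, and then continue on a smaller graph. This lowers the factor from $\log n$ to $\log\log n$ for each parameter, without randomization and without assumptions on the size of the numbers. No attempt was made to optimize the constants.

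Several ingredients are borrowed. Joining an endpoint to a representative vertex by a path of lighter edges is the invariant in the spanner algorithm of Baswana and Sen [2]. Clusters that grow doubly exponentially appear in the distributed MST algorithm of Lotker et al. [15] and the parallel spanner algorithms of Biswas et al. [3]. In those settings the weights are known. What is new here is obtaining such growth when only a constant fraction of each batch of comparisons is answered.

Whether a minimum ratio spanning tree of a sparse graph can be found in linear time remains open. By Sec. 3.3, it would suffice to eliminate a constant fraction of the edges in linear time.
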